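\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\p}{\partial}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Lie II and Lie III theorems for elliptic complex Lie algebroids via stacky groupoids}
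\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Weinstein's integration problem for smooth complex Lie algebroids in the elliptic case. We first prove a Newlander--Nirenberg theorem: every elliptic complex Lie $n$-algebroid is locally the product of a tangent bundle and a holomorphic Lie $n$-algebroid, even where the rank of its anchor jumps. Then we show that elliptic complex Lie algebroids are exactly the infinitesimal data of \'etale stacky Lie groupoids with a holomorphic quotient (Lie III), and that their morphisms lift to holomorphic morphisms (Lie II). Finally, over a closed manifold they are real analytic and have finite dimensional spaces of deformations.
\end{abstract}

\tableofcontents

\section{Introduction}

Lie's third theorem attaches a global object to an infinitesimal one, and his second theorem does the same for morphisms. This paper is about these two theorems for complex Lie algebroids. A \emph{complex Lie algebroid} over a smooth manifold $M$ is a complex vector bundle $A\to M$ with a $\C$-bilinear Lie bracket on its sections and an anchor $\rho:A\to T_\C M=TM\otimes\C$, related by
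\[ [a,fb]=f[a,b]+\rho(a)(f)\,b,\qquad f\in C^\infty(M,\C). \]
It is \emph{elliptic} if
\[ \rho(A)+\overline{\rho(A)}=T_\C M, \]
or equivalently if its de Rham complex is elliptic (see \cite{block}). The first example is the bundle $T^{0,1}X$ of a complex manifold. More generally, a holomorphic Lie algebroid $E\to X$ gives an elliptic one, $E^\sharp=T^{0,1}X\oplus E$ \cite{lsx}. Other examples come from transversely holomorphic foliations, from principal bundles with a complex structure group, and from generalized complex structures \cite{gualtieri}.

For real Lie algebroids both theorems are understood. Some real Lie algebroids come from no Lie groupoid \cite{am,cf}. But every one of them, say $\fa$, comes from an \'etale stacky Lie groupoid, or \emph{W-groupoid}, $\cG(\fa)$ \cite{tz}. Zhu \cite{zhu} proved that $\cG(\fa)$ has 2-connected source fibres and satisfies Lie II.

All this rests on the flows of the vector fields $\rho(a)$, and a complex vector field has no flow. Weinstein \cite{weinstein} posed the problem of integrating complex Lie algebroids and proposed that the answer should be a holomorphic stack. His construction continues $A$ to a complexification of $M$ and integrates it there. It therefore needs $A$ to be real analytic, and it involves the choice of the complexification.

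In the smooth elliptic case, answers are known for particular classes. When the anchor is injective, they are the theorems of Newlander--Nirenberg \cite{nn} and Nirenberg \cite{nirenberg-frob}. For generalized complex structures, where the rank of the anchor may jump, Bailey \cite{bailey} found holomorphic local models by a Nash--Moser iteration. Bailey and Gualtieri proved that these models are unique \cite{bg-local}, and glued them to a holomorphic stack when the underlying real Poisson structure is integrable \cite{bg}. Real directions can be split off in a general complex Lie algebroid of constant real rank \cite{aguero}, but we know of no earlier description of the factor that remains. We show that for elliptic algebroids it is always holomorphic.

\begin{thm}\label{thm:local}
Let $A$ be a smooth elliptic complex Lie algebroid, or more generally an elliptic complex Lie $n$-algebroid, over $M$. Every $x_0\in M$ has a neighbourhood $B\times X$, with $B$ a real ball and $X$ a complex manifold, over which
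\[ A\;\cong\; T_\C B\times E^\sharp . \]
Here $E$ is a holomorphic Lie $n$-algebroid over $X$ whose anchor vanishes at the point corresponding to $x_0$.
\end{thm}

The proof adapts Malgrange's proof of the Newlander--Nirenberg theorem \cite{malgrange} and uses only the ordinary implicit function theorem. In particular it gives a short proof of Bailey's theorem (Example \ref{ep:gc}).

We now take $n=1$ and look for the global object. The vectors of $A$ with real anchor form a real Lie algebroid $A_\R$, so we have the W-groupoid $\cG(A_\R)$. It cannot be the whole answer, since $A_\R=0$ for a complex manifold. What is missing is a complex structure on its quotient. As in \cite{bg}, we describe such a structure by a \emph{holomorphic atlas}. This is a complex manifold $X\to M$, transverse to the orbits and meeting all of them, together with a complex structure on the groupoid pulled back to $X$ (Definition \ref{def:atlas}). A W-groupoid with a holomorphic atlas differentiates to a complex Lie algebroid, and this procedure can be reversed.

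\begin{thm}[Lie III]\label{thm:lie3}
A smooth complex Lie algebroid $A$ is the algebroid of a W-groupoid with a holomorphic atlas if and only if it is elliptic. In that case every W-groupoid that integrates $A_\R$ and has connected, simply connected source fibres carries such an atlas. This applies to $\cG(A_\R)$, and an ordinary Lie groupoid can be used exactly when $A_\R$ is integrable.
\end{thm}

Where does the atlas come from? In \cite{zhu}, following Sullivan \cite{sullivan}, the groupoid of a real algebroid is built out of morphisms from the tangent bundles of simplices. For a complex algebroid one should let the simplices vary holomorphically, that is, consider morphisms
\[ T^{0,1}X\times T_\C\Delta^k\longrightarrow A \]
for complex manifolds $X$. When $X$ is a point these are the simplices of $A_\R$. Theorem \ref{thm:local} provides enough such morphisms for $k=0$, and the direction of $\Delta^k$ then involves only ordinary differential equations. The same argument applies to morphisms.

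\begin{thm}[Lie II]\label{thm:lie2}
Let $\phi:A\to A'$ be a morphism of elliptic complex Lie algebroids. Give $\cG(A_\R)$ any holomorphic atlas with algebroid $A$, and let $\cG'$ be any W-groupoid with a holomorphic atlas with algebroid $A'$. Then $\phi$ is the derivative of a holomorphic morphism $\cG(A_\R)\to\cG'$, which is unique up to 2-morphisms.
\end{thm}

Taking $\phi=\mathrm{id}$ shows that the holomorphic quotient of $\cG(A_\R)$ depends only on $A$. Finally, over a closed manifold the proof of Theorem \ref{thm:local} can be carried out globally.

\begin{thm}\label{thm:closed}
Let $A$ be an elliptic complex Lie algebroid over a closed manifold.
\begin{enumerate}
\item $A$ is isomorphic to a real analytic complex Lie algebroid.
\item There is a family of complex Lie algebroid structures on the bundle $A$, parametrized by a finite dimensional complex analytic set, which contains up to isomorphism every structure sufficiently $C^5$-close to the given one.
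\end{enumerate}
\end{thm}

By the first part Weinstein's construction applies to all these algebroids, and Remark \ref{rk:weinstein} compares it with ours. The second part extends completeness theorems known for complex structures \cite{kuranishi} and for transversely holomorphic foliations \cite{ghs}. Without ellipticity a smooth complex Lie algebroid need not have any holomorphic model, even locally (Example \ref{ep:nirenberg}).

\section{Technical tools}

\subsection{Complex Lie algebroids and their real parts}

We describe $A$ by its de Rham algebra $(\Omega(A),d_A)$, where $\Omega(A)=\Gamma(\wedge A^*)$. A \emph{complex Lie $n$-algebroid} is a sheaf $\Omega(A)$ of graded commutative algebras with a $\C$-linear derivation $d_A$ of degree $1$ and square $0$. Locally it is required to be freely generated over $C^\infty(M,\C)$ by finitely many elements of degrees $1,\dots,n$. Its anchor is defined by $d_Af=\rho^*df$. Ellipticity means that $\rho^*\xi\ne0$ for every real covector $\xi\neq0$. A \emph{morphism} $A\to A'$ over a smooth map $f$ is a map of differential graded algebras $\Omega(A')\to\Omega(A)$ that equals $f^*$ in degree $0$.

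A holomorphic Lie $n$-algebroid $E$ over $X$ is defined in the same way with holomorphic functions. Let $z$ be coordinates on $X$ and $\theta$ generators of $\Omega(E)$. Then $\Omega(E^\sharp)$ is generated over the smooth functions by the $\theta$ and by the differentials of the $\bar z^k$, while the differentials of $z$ and $\theta$ are those of $E$.

Except in Section \ref{sec:local} we take $n=1$. The pull-back of $A$ along a submersion $p:Y\to M$, or along any map whose complexified differential is transverse to $\rho$, is $p^!A=T_\C Y\times_{T_\C M}A$.

Ellipticity says that the imaginary part $\Imag\rho:A\to TM$ is onto. Hence there is an exact sequence of real vector bundles
\begin{equation}\label{eq:real}
0\longrightarrow A_\R\longrightarrow A\xrightarrow{\ \Imag\rho\ }TM\longrightarrow0 ,
\end{equation}
which is natural for morphisms. The \emph{real part} $A_\R$ is closed under the bracket, so it is a real Lie algebroid.

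\begin{lemma}\label{lemma:linear}
\begin{enumerate}
\item A morphism of elliptic algebroids over $\mathrm{id}_M$ that is an isomorphism on real parts is an isomorphism.
\item Let $A$ be elliptic, let $F\subset T_\C P$ be an elliptic involutive subbundle, and let $X$ be a complex manifold. Let $\beta:T^{0,1}X\to A$ and $\tau:F\to A$ be morphisms. Suppose that $\tau$ covers a submersion $P\to M$ and is fibrewise bijective on real parts. Then $T^{0,1}X\times_AF$ is the $(0,1)$-tangent bundle of a complex structure on $X\times_MP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the five lemma for \eqref{eq:real}.

For the second, apply the snake lemma to \eqref{eq:real} and the map $\beta-\tau:T^{0,1}X\oplus F\to A$, at a point of $X\times_MP$. This map is bijective on real parts. On tangent spaces it is onto, with kernel $T(X\times_MP)$. So it is onto, and $\Imag$ maps its kernel bijectively to $T(X\times_MP)$. The kernel is therefore the $(0,1)$-bundle of an almost complex structure. It is cut out of the product algebroid $T^{0,1}X\times F$ by the ideal generated by all $\beta^*\alpha-\tau^*\alpha$ with $\alpha\in\Omega(A)$. This is a differential ideal, so the kernel is involutive and \cite{nn} applies.
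\end{proof}

\subsection{W-groupoids}

A vector bundle, a Lie algebroid or a complex structure on an \'etale stack is an invariant one on an \'etale chart. Local statements such as Lemma \ref{lemma:linear} thus hold for \'etale stacks.

A W-groupoid $\cG\rra M$ is a groupoid whose objects form a manifold and whose arrows form an \'etale stack; see \cite{tz,zhu-n} for the full definition. Lie groupoids, Hausdorff or not, are examples. We multiply $g$ and $h$ when $\bs(g)=\bt(h)$. The algebroid $\Lie(\cG)$ is $\ker d\bs$ along the identity section. Right translation gives the \emph{Maurer--Cartan form}
\[ \kappa:\ker d\bs\longrightarrow\Lie(\cG), \]
a fibrewise bijective morphism of Lie algebroids over $\bt$. We use the following result.

\begin{thm}[{\cite{tz}, \cite[Theorems 1.1 and 1.3]{zhu}}]\label{thm:zhu}
Every real Lie algebroid $\fa$ is the algebroid of a W-groupoid $\cG(\fa)$ with 2-connected source fibres. For every W-groupoid $\cG'$, each morphism $\fa\to\Lie(\cG')$ is induced by a morphism $\cG(\fa)\to\cG'$, unique up to 2-morphisms.
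\end{thm}

\subsection{Extending morphisms along fibres}

The local part of the next lemma is a complex version of the homotopy lemma of \v Severa and \v Sira\v n \cite[Proposition 3.1]{ss}; compare \cite[Section 1]{cf}.

\begin{lemma}\label{lemma:extend}
Let $p:\cY\to\cZ$ be a submersion of \'etale stacks with connected fibres and a section $e$. Let $C$ and $A$ be complex Lie algebroids over $\cZ$ and $M$, and let $f:\cY\to M$ be smooth. Suppose we are given morphisms
\[ \kappa:(\ker dp)_\C\to A\ \text{ over } f,\qquad \beta:C\to A\ \text{ over } f\circ e . \]
Then at most one morphism $\psi:p^!C\to A$ over $f$ restricts to $\kappa$ on the fibres and to $\beta$ along $e$. If $\cZ$ is a manifold and the fibres are simply connected, then $\psi$ exists.
\end{lemma}

\begin{proof}
First let $\cY=I\times O$, where $I$ is an interval with coordinate $\lambda$, and let $e$ be a slice $\{\lambda_0\}\times O$. Suppose that $f$ lands in an open set with coordinates $x^i$ and a coframe $\theta^a$ of $A$. A bundle map extending $\kappa$ has the form
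\[ \psi^*\theta^a=\psi^a(\lambda)+k^a\,d\lambda, \]
where the functions $k^a$ are given and the $\psi^a(\lambda)\in\Omega^1(C)$ are unknown. Put $R=d\psi^*-\psi^*d_A$, and let $\iota$ be the contraction with $\p_\lambda$. We have $\iota R(x^i)=0$ because $\kappa$ respects anchors. The equations $\iota R(\theta^a)=0$ form an inhomogeneous linear ordinary differential system for the $\psi^a$. It has a unique solution on $I$ with initial value $\beta$.

We claim that this solution has $R=0$. The map $R$ is a derivation along $\psi^*$, and $dR=-Rd_A$. If $\xi$ is one of the $x^i,\theta^a$, then
\[ \mathcal L_{\p_\lambda}R(\xi)=\iota\, dR(\xi)=-\iota R(d_A\xi). \]
Expand the right side by the Leibniz rule. Since $\iota R$ kills the generators, we obtain a linear combination of the $R(x^i)$ and $R(\theta^a)$. These forms vanish at $\lambda_0$ because $\beta$ is a morphism. Hence they vanish everywhere.

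If $\cY=I^k\times O$, we extend in one direction after another. On each fibre the result equals $\kappa$, by the uniqueness just proved. So on every small box $I^k\times O$, restriction to any slice is a bijection from the morphisms extending $\kappa$ to the morphisms $C|_O\to A$ over the restriction of $f$.

In general it follows that germs of morphisms extending $\kappa$ form a locally constant sheaf on each fibre. This gives uniqueness. If the fibres are simply connected, we continue the germ determined by $\beta$ at $e(z)$ over the whole fibre of $z$. The continuation to a given point uses a finite chain of boxes, and the same chain serves for all nearby points. Thus the germs fit together to a morphism $\psi$.
\end{proof}

\section{The local model of an elliptic algebroid $A$}\label{sec:local}

In this section we prove Theorem \ref{thm:local}. We use the classical regularity theorem \cite[Chapter 6]{morrey}: a $C^{2,\alpha}$ solution of a determined second order system, elliptic along that solution, is smooth in the interior if the system is smooth, and real analytic if the system is real analytic. Throughout, $0<\alpha<1$.

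Let $V\subset T_{\C,x_0}M$ be the image of the anchor. Since $V+\overline V=T_{\C,x_0}M$, there are coordinates $x=(r,z)\in\R^d\times\C^m$ centred at $x_0$ such that $V$ is spanned by the $\p/\p r^i$ and $\p/\p\bar z^k$. Put
\[ u=(r,\bar z),\qquad \bar u=(r,z),\qquad \eta^j=d_Au^j . \]
The $\eta^j$ are independent at $x_0$. We complete them to free generators $(\eta,\theta)$ of $\Omega(A)$ and write $y=(z,\theta)$. As $d_A\eta=0$, we have
\begin{equation}\label{eq:form}
d_A=D+\sum_aq^a\frac{\p}{\p y^a},\qquad D=\sum_j\eta^j\frac{\p}{\p u^j},\qquad q^a=d_Ay^a .
\end{equation}
Our aim is to change $y$ so that the $q^a$ depend on neither $u$ nor $\eta$.

\subsection{Making the coefficients analytic}

\begin{prop}\label{prop:analytic}
The coordinates $z$ and the generators $\theta$ can be changed near $x_0$ so that \eqref{eq:form} holds with real analytic coefficients.
\end{prop}

\begin{proof}
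\emph{Scaling.} Divide the coordinates by $\epsilon$ and each generator of degree $k$ by $\epsilon^k$. The form \eqref{eq:form} is preserved. The new $q^a$ is $q^a(\epsilon x;\eta,\theta)$ when $y^a$ is a coordinate, and $\epsilon\, q^a(\epsilon x;\eta,\theta)$ when $y^a$ is a generator. In the first case $q^a$ vanishes at $x=0$, because $dz$ annihilates $V$. So over the closed unit ball $\overline U$ we get differentials $Q_\epsilon$ that depend smoothly on small $\epsilon$ and satisfy $Q_0=D$. It is enough to treat one $Q_\epsilon$ with $\epsilon>0$.

\emph{The gauge equation.} Let $S$ be the free graded commutative $\C$-algebra on the symbols $\eta,\theta$, and let
\[ W^k=\bigoplus_aS^{\deg y^a+k}. \]
These spaces are finite dimensional. For a function $v:\overline U\to W^0$ we set
\[ y'=(z',\theta')=y+v,\qquad x'=(r,z'),\qquad u'=(r,\overline{z'}),\qquad \eta'=Q_\epsilon u' . \]
If $\epsilon$ and $\|v\|_{C^1}$ are small, then $x'$ is a coordinate system on $U$ and $(\eta',\theta')$ are free generators. Define $c:\overline U\to W^1$ by
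\[ Q_\epsilon y'^a=c^a(\eta',\theta'). \]
To compute $c$ one differentiates $v$ once and then inverts the substitution $(\eta,\theta)\mapsto(\eta',\theta')$ pointwise. Hence $c$ is a smooth function of $(\epsilon,x,v,\p v)$. For $\epsilon=0$ it equals $Dv$ up to terms that are at least quadratic in $(v,\p v)$.

On $S$-valued functions consider the operators
\[ D'=\sum_j\eta^j\frac{\p}{\p u'^j},\qquad D'^\dagger=\sum_j\frac{\p}{\p\eta^j}\frac{\p}{\p\bar u'^j}. \]
Both have square zero, and
\[ D'D'^\dagger+D'^\dagger D'=\Delta':=\sum_i\frac{\p^2}{(\p r^i)^2}+\sum_k\frac{\p^2}{\p z'^k\p\bar z'^k}, \]
where all derivatives refer to the coordinates $x'$. We impose the equation
\begin{equation}\label{eq:gauge}
\Psi(\epsilon,v):=D'^\dagger c+D'D'^\dagger v=0 .
\end{equation}
In the coordinates $x$ this is a quasilinear second order system for $v$ with smooth coefficients. So $\Psi$ is a smooth map of real Banach spaces, from a neighbourhood of $0$ in
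\[ \R\times\{v\in C^{2,\alpha}(\overline U,W^0):\ v|_{\p U}=0\} \]
to $C^\alpha(\overline U,W^0)$. We have $\Psi(0,0)=0$. The derivative in $v$ at this point is $D^\dagger D+DD^\dagger=\Delta$, which is invertible by Schauder theory. The implicit function theorem gives solutions $v_\epsilon$ that tend to $0$ in $C^{2,\alpha}$ as $\epsilon\to0$.

Fix a small $\epsilon>0$. The system \eqref{eq:gauge} is elliptic along $v=v_\epsilon$, since its symbol is close to that of $\Delta$. Hence $v$ is smooth in $U$.

\emph{Analyticity.} In the new variables, $Q_\epsilon=D'+\sum c^a\,\p/\p y'^a$. So $Q_\epsilon^2y'=0$ reads
\[ D'c+\sum_ac^a\frac{\p c}{\p y'^a}=0 . \]
Applying $D'$ to \eqref{eq:gauge} eliminates $v$ and gives $D'D'^\dagger c=0$. Together these equations imply
\[ \Delta'c+D'^\dagger\Big(\sum_ac^a\frac{\p c}{\p y'^a}\Big)=0 . \]
In the coordinates $x'$ this is a determined system for $c$, polynomial with constant coefficients. Its symbol differs from that of $\Delta'$ by $O(|c|)$, and $c$ is uniformly small. So the system is elliptic along $c$, and $c$ is real analytic in $x'$.
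\end{proof}

\subsection{The analytic case}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:analytic}, we may assume that \eqref{eq:form} has analytic coefficients. After a translation, $x_0$ is still the origin. We extend the coefficients to holomorphic functions of the independent complex variables $(u,z)$, and call the extended differential $Q$.

Let $\iota=\p/\p\eta^1$ and
\[ L=Q\iota+\iota Q=\frac{\p}{\p u^1}+\sum_a\frac{\p q^a}{\p\eta^1}\frac{\p}{\p y^a}. \]
This derivation has degree $0$, and it commutes with $Q$ and $\iota$ because $Q^2=\iota^2=0$. Its underlying vector field is transverse to $\{u^1=0\}$. So near the origin there are unique holomorphic $\tilde y^a$ with
\[ L\tilde y^a=0,\qquad \tilde y^a=y^a\ \text{ on }\{u^1=0\}. \]
Indeed, in each degree this is a linear ordinary differential equation along the flow of that vector field. The element $\iota\tilde y^a$ is killed by $L$ and vanishes on $\{u^1=0\}$, so it is zero.

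Thus, in the variables $(u,\eta,\tilde y)$, we have $L=\p/\p u^1$ and $\iota=\p/\p\eta^1$. Moreover
\[ LQ\tilde y^a=QL\tilde y^a=0,\qquad \iota Q\tilde y^a=L\tilde y^a-Q\iota\tilde y^a=0 . \]
Hence $Q$ is the sum of $\eta^1\p/\p u^1$ and a differential of the form \eqref{eq:form} in the other variables. We repeat the argument for $u^2,u^3,\dots$. We end with variables $(u,\eta,w,\vartheta)$ in which $Qw$ and $Q\vartheta$ are polynomials in $\vartheta$ whose coefficients are holomorphic functions of $w$ alone. These formulas define $E$.

Now restrict back to $M$. At $x_0$ the image of $\rho^*$ has dimension $\dim V=d+m$, so it is spanned by the $\eta^j$. The $d_Aw^k$ are combinations of the $\vartheta$, so they vanish at $x_0$. This means that the anchor of $E$ vanishes there, and that the $m$ independent covectors $dw^k$ span the annihilator of $V$. Therefore $(r,w)$ is a coordinate system near $x_0$. Also $d_Ar$ and $d_A\bar w$ span the same space at $x_0$ as the $\eta^j$. So $(d_Ar,d_A\bar w,\vartheta)$ are free generators near $x_0$, and they identify $A$ with $T_\C B\times E^\sharp$.
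\end{proof}

\section{Lie II and Lie III theorems}

Let $\cG\rra M$ be a W-groupoid and $j:X\to M$ a smooth map from a complex manifold. The components of $X$ may have different dimensions. We put
\[ \cP=\cG\times_{\bs,M,j}X,\qquad \mu:\cP\to X,\qquad e(x)=(1_{j(x)},x), \]
where $\mu$ is the projection and $e$ is a section of $\mu$. We call $j$ \emph{full} if $\bt:\cP\to M$ is a surjective submersion. This means that $j$ is transverse to the orbits and meets all of them. Then
\[ \cH=X\times_{j,M,\bt}\cP\ \rra\ X \]
is a W-groupoid. It acts on $\cP$ from the right, and $(p,h)\mapsto(p,ph)$ is an isomorphism $\cP\times_X\cH\cong\cP\times_M\cP$. The stack $\cP$ carries the elliptic involutive bundle
\[ F=\mu^!T^{0,1}X=\{v\in T_\C\cP:\ d\mu(v)\in T^{0,1}X\},\qquad F_\R=\ker d\mu . \]
Below, a product of tangent vectors means their image under the complexified differential of the corresponding multiplication or action.

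\subsection{Differentiating to complex Lie algebroids}

\begin{defi}\label{def:atlas}
A \emph{holomorphic atlas} on $\cG$ is a full map $j:X\to M$ from a complex manifold, together with a complex structure on $\cH$ for which all structure maps of $\cH\rra X$ are holomorphic.
\end{defi}

Given an atlas, $T^{0,1}\cH\rra T^{0,1}X$ acts on $F$. We define the algebroid as the quotient, in the manner of an Atiyah algebroid.

\begin{prop}\label{prop:diff}
For every holomorphic atlas there are an elliptic complex Lie algebroid $A$ over $M$ and a morphism $\tau:F\to A$ over $\bt$ such that
\begin{equation}\label{eq:invariant}
\tau(v\cdot k)=\tau(v)\qquad\text{for all composable } v\in F,\ k\in T^{0,1}\cH .
\end{equation}
Every morphism from $F$ to an algebroid over a manifold that has this invariance factors uniquely through $\tau$. Moreover $A_\R=\Lie(\cG)$, and $\tau$ restricts on $\ker d\mu$ to the Maurer--Cartan form.
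\end{prop}

\begin{proof}
The action identifies the fibres of $\bt:\cP\to M$ with target fibres of $\cH$, up to left translations. So these fibres are complex. Let $K\subset F$ be their $(0,1)$-tangent bundle.

The bundle $F\times_{T^{0,1}X}T^{0,1}\cH$ on $\cP\times_X\cH$ is involutive. The projection $\mathrm{pr}$ and the action $\mathrm{act}$ are fibrewise surjective morphisms from it to $F$. A vector $v$ lies in $K$ if and only if $v\cdot k$ does. So we get an isomorphism $\mathrm{pr}^*(F/K)\cong\mathrm{act}^*(F/K)$. By associativity it is a descent datum along $\cP\to M$. Let $A$ be the descended bundle and $\tau:F\to A$ the quotient map.

A form $\omega\in\Omega(F)$ comes from $A$ if and only if $\mathrm{pr}^*\omega=\mathrm{act}^*\omega$. Indeed, contracting this equation with vectors $(0,k)$ shows that $\omega$ is a form on $F/K$, and the equation is then the descent condition. The equation is preserved by the differential. Hence $A$ is a complex Lie algebroid with the stated universal property. It is elliptic because $F$ is elliptic and $\bt$ is a submersion.

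Finally, $\Imag$ maps $K$ bijectively to $\ker d\bt$. By the snake lemma and \eqref{eq:real}, $\tau$ is fibrewise bijective from $\ker d\mu$ to $A_\R$. The right invariant vector fields of $\cG$ give $\cH$-invariant sections of $\ker d\mu$. So $\tau$ identifies $\Lie(\cG)$ with $A_\R$, as claimed.
\end{proof}

Now let $\Phi:\cG\to\cG'$ be a morphism over $f:M\to M'$, and let both groupoids have holomorphic atlases. The stack
\[ \cQ=X\times_{f\circ j,M',\bt}\cP' \]
has projections $l:\cQ\to X$ and $\mu':\cQ\to X'$. It has a left action of $\cH$ through $\Phi$, and a right action of $\cH'$ which is principal over $X$. It is the bibundle that presents the map induced by $\Phi$ on quotients. There is also a map
\[ \cP\times_X\cQ\to\cP',\qquad (p,q)\mapsto\Phi(p)\cdot q . \]

\begin{defi}
A \emph{holomorphic morphism} is a morphism $\Phi$ together with a complex structure on $\cQ$ for which $l$, $\mu'$ and both actions are holomorphic. Its \emph{derivative} is the morphism $\phi:A\to A'$ determined by
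\begin{equation}\label{eq:derivative}
\tau'\big(\Phi(v)\cdot w\big)=\phi\big(\tau(v)\big)
\qquad\text{for } v\in F,\ w\in T^{0,1}\cQ,\ d\mu(v)=dl(w).
\end{equation}
\end{defi}

Let us check that $\phi$ exists. Given $v$, any two choices of $w$ differ by the action of $T^{0,1}\cH'$. So the left side of \eqref{eq:derivative} depends only on $v$. Choosing $w$ by local holomorphic sections of $l$, we see that it is a morphism $F\to A'$. This morphism is invariant because $\Phi(v\cdot k)\cdot w=\Phi(v)\cdot(k\cdot w)$. Hence it factors through $\tau$. Taking $v\in\ker d\mu$ and $w=0$ shows that the real part of $\phi$ is $\Lie(\Phi)$.

\subsection{Integration}

A \emph{presentation} of an elliptic algebroid $A$ consists of
\begin{itemize}
\item a W-groupoid $\cG$ with $\Lie(\cG)=A_\R$;
\item a full map $j:X\to M$ from a complex manifold;
\item a morphism $\tau:F\to A$ over $\bt$ that extends the Maurer--Cartan form.
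\end{itemize}
We then put $\beta=\tau\circ de:T^{0,1}X\to A$. No complex structure on $\cH$ is assumed. By Proposition \ref{prop:diff}, a holomorphic atlas gives a presentation of its algebroid. Both of our Lie theorems follow from the next lemma.

\begin{lemma}\label{lemma:key}
Let $(\cG,j,\tau)$ and $(\cG',j',\tau')$ be presentations of $A$ and $A'$, and let $\cG$ have connected source fibres. Let $\phi:A\to A'$ be a morphism whose real part is induced by $\Phi:\cG\to\cG'$. Then
\begin{equation}\label{eq:structure}
T^{0,1}\cQ=\{(\xi,v')\in T^{0,1}X\times F':\ \phi(\beta(\xi))=\tau'(v')\}
\end{equation}
defines a complex structure on $\cQ$. It is the only one for which $l$ and $\mu'$ are holomorphic and \eqref{eq:derivative} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:linear}, formula \eqref{eq:structure} defines a complex structure. The maps $l$ and $\mu'$ are holomorphic by construction.

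Let $p:\cP\times_X\cQ\to\cQ$ be the projection. Its fibres are source fibres of $\cG$, and it has the section $q\mapsto(e(l(q)),q)$. The pairs $(v,w)$ in \eqref{eq:derivative} form the algebroid $p^!T^{0,1}\cQ$. Both sides of \eqref{eq:derivative} are morphisms from this algebroid to $A'$, over the same map to $M'$.

On $\ker dp$ we have $w=0$, and the two sides are $\kappa'(d\Phi(v))$ and $\phi(\kappa(v))$. They agree because $\Phi$ induces the real part of $\phi$. Along the section, for $w=(\xi,v')$, the two sides are $\tau'(v')$ and $\phi(\beta(\xi))$. They agree by \eqref{eq:structure}. The uniqueness in Lemma \ref{lemma:extend} now gives \eqref{eq:derivative}.

Conversely, take any complex structure with the stated properties. Restricting \eqref{eq:derivative} to the section shows that its $(0,1)$-bundle is contained in \eqref{eq:structure}. The two bundles have the same rank, so they coincide.
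\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie3}]
By Proposition \ref{prop:diff}, the algebroid of an atlas is elliptic and the underlying groupoid integrates its real part. Conversely, let $A$ be elliptic, and let $\cG$ integrate $A_\R$ and have connected, simply connected source fibres.

Cover $M$ by countably many neighbourhoods $B_i\times X_i$ as in Theorem \ref{thm:local}. Let $X=\bigsqcup X_i$, and let $j$ include $X_i$ as $\{0\}\times X_i$. The directions of $B_i$ lie in $\rho(A_\R)$, so $j$ is full. The inclusions $T^{0,1}X_i\subset E_i^\sharp$ give a morphism $\beta:T^{0,1}X\to A$ over $j$.

The fibres of $\mu:\cP\to X$ are source fibres of $\cG$. By Lemma \ref{lemma:extend}, $\beta$ and the Maurer--Cartan form extend to a morphism $\tau:F\to A$. Thus we have a presentation of $A$.

Apply Lemma \ref{lemma:key} with $\phi$ and $\Phi$ the identities, so that $\cQ=\cH$. We obtain a complex structure
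\[ T^{0,1}\cH=\{(\xi,v)\in T^{0,1}X\times F:\ \beta(\xi)=\tau(v)\} \]
for which the source and target are holomorphic. Equation \eqref{eq:derivative} becomes \eqref{eq:invariant}. The identity section is holomorphic because $\tau\circ de=\beta$.

Let $k_1=(\xi,v)$ and $k_2$ be composable vectors in $T^{0,1}\cH$. Then $k_1\cdot k_2=(\xi,v\cdot k_2)$, and $\tau(v\cdot k_2)=\tau(v)=\beta(\xi)$. So the multiplication is holomorphic. The smooth isomorphism $(h_1,h_2)\mapsto(h_1,h_1h_2)$ is then biholomorphic, and it follows that the inversion is holomorphic.

We have constructed a holomorphic atlas. By \eqref{eq:invariant}, $\tau$ induces a morphism over $\mathrm{id}_M$ from the algebroid of this atlas to $A$. It is the identity on real parts, so it is an isomorphism by Lemma \ref{lemma:linear}.

By Theorem \ref{thm:zhu} we may take $\cG=\cG(A_\R)$. If $A_\R$ is integrable we may also take its source simply connected Lie groupoid.
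\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie2}]
By Theorem \ref{thm:zhu}, the real part of $\phi$ is induced by a morphism $\Phi$, unique up to 2-morphisms. By Lemma \ref{lemma:key}, the only possible complex structure on $\cQ$ is \eqref{eq:structure}, and it satisfies \eqref{eq:derivative}. It remains to see that the two actions are holomorphic. Let $w=(\xi,v')\in T^{0,1}\cQ$.

For $k'\in T^{0,1}\cH'$ we have $w\cdot k'=(\xi,v'\cdot k')$. This lies in $T^{0,1}\cQ$ because $\tau'$ is invariant.

For $k=(\zeta,v)\in T^{0,1}\cH$ we have $v=de(\zeta)\cdot k$, so $\tau(v)=\beta(\zeta)$. Now $k\cdot w=(\zeta,\Phi(v)\cdot w)$, and \eqref{eq:derivative} gives
\[ \tau'(\Phi(v)\cdot w)=\phi(\tau(v))=\phi(\beta(\zeta)). \]
So $k\cdot w$ lies in $T^{0,1}\cQ$ as well.
\end{proof}

\section{Analyticity and deformations}

In this section $M$ is closed, and we prove Theorem \ref{thm:closed}. By \cite{grauert} we may give $M$ and the bundle $A$ real analytic structures, choose all metrics analytic, and approximate smooth sections of analytic bundles by analytic ones.

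The derivations of degree $k$ of $\Omega(A)$ are the sections of an analytic vector bundle $\fD^k$. We have $\fD^{-1}=A$, acting by contractions $\iota_a$, and $\fD^k=0$ for $k<-1$. Put $Q=d_A$. Then $\delta=[Q,\cdot\,]$ is the complex version of the deformation differential of \cite{cm}. Its symbol at a real covector $\xi\neq0$ is multiplication by $\rho^*\xi\ne0$ on a free $\wedge A_x^*$-module, and this is exact. Hence $\square=\delta^*\delta+\delta\delta^*$ is elliptic.

\begin{lemma}\label{lemma:gauge}
Let $N\subset\Gamma(\fD^0)$ be a finite dimensional complement to the image of $\square$. Let $Q_0,Q_1\in\Gamma(\fD^1)$ be smooth and sufficiently $C^5$-close to $Q$, with $Q_1^2=0$, and put $\delta_0=[Q_0,\cdot\,]$. Then there are an automorphism $\varphi$ of the graded algebra $\Omega(A)$, covering a diffeomorphism, and a section $h\in\Gamma(\fD^{-1})$ such that $q=\varphi^{-1}Q_1\varphi-Q_0$ satisfies
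\begin{equation}\label{eq:coulomb}
\delta_0^*q+\delta_0h\in N .
\end{equation}
Moreover $q\to0$ in $C^{1,\alpha}$ as $Q_0,Q_1\to Q$.
\end{lemma}

\begin{proof}
We parametrize automorphisms by small sections $v$ of $\fD^0$. The vector field $\zeta$ underlying $v$ is complex, so we first correct $v$ by an inner derivation.

Let $\rho_1$ be the anchor of $Q_1$. Choose a right inverse of $\Imag\rho_1$ that depends smoothly on $\rho_1$, and apply it to $\Imag\zeta$. This gives a section $a$ of $A$, and the derivation
\[ \tilde v=v-[Q_1,\iota_a] \]
has the real underlying vector field $\tilde\zeta=\zeta-\rho_1(a)$. With a fixed connection, write $\tilde v=\nabla_{\tilde\zeta}+b$, where $b\in\mathrm{End}(A^*)$. Both $a$ and $\tilde\zeta$ are of order zero in $v$. In a local coframe,
\begin{equation}\label{eq:b}
b(\theta^i)=-Q_1(a^i)+\text{terms of order zero in } v .
\end{equation}
Let $f=\exp\tilde\zeta$. We let $\varphi$ act on functions by $f^*$. On sections of $A^*$ it acts by $f^*$, followed by parallel transport from $f(x)$ to $x$, followed by $1+b$. Put $Q_v=\varphi^{-1}Q_1\varphi$.

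The coefficients of $Q_v$ at $f(x)$ are found by expressing $Q_1\varphi(x^k)$ and $Q_1\varphi(\theta^i)$ at $x$ in terms of the $\varphi(\theta^i)$. By \eqref{eq:b}, second derivatives of $v$ could enter only through $Q_1^2(a^i)$, which is zero. So these coefficients are smooth functions of the $1$-jets of $v$ and $Q_1$ at $x$. The resulting formula also makes sense when $Q_1^2\neq0$, and we use it to let $Q_1$ vary in a Banach space. At $Q_1=Q$, the derivative of $Q_v$ at $v=0$ is $[Q,\tilde v]=\delta v$.

Let $f_*v$ be the section obtained by transporting $v(x)$ to $f(x)$, and let $h=\delta_0^*(f_*v)$. Consider the equation
\[ \delta_0^*(Q_v-Q_0)+\delta_0h-\nu=0,\qquad \nu\in N, \]
evaluated at $f(x)$ and transported back to $x$. It is a quasilinear second order system for $v$, and it involves the $2$-jets of $Q_1$ at $x$ and of $Q_0$ at $f(x)$. Its left side is a $C^1$ map of
\[ (Q_0,Q_1,v,\nu)\in C^5\times C^5\times C^{2,\alpha}\times N \]
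with values in $C^\alpha$. It vanishes at $(Q,Q,0,0)$. Its derivative in $(v,\nu)$ there is $\square v-\nu$, which is onto and has finite dimensional kernel. The implicit function theorem gives a solution that tends to $0$ as $Q_0,Q_1\to Q$. The system is elliptic along this solution, so $v$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
(1) Choose $N$ to consist of analytic sections. Take $Q_1=Q$, and let $Q_0$ be analytic and close to $Q$; its square need not vanish. The pair $(q,h)$ of Lemma \ref{lemma:gauge} solves the first order analytic system
\[ [Q_0+q,Q_0+q]=0,\qquad \delta_0^*q+\delta_0h=\nu \]
for some $\nu\in N$. The symbol of its linearization is close to the symbol of
\[ (\dot q,\dot h)\longmapsto(2\delta\dot q,\ \delta^*\dot q+\delta\dot h). \]
The latter is injective, because the symbol complex of $\delta$ is exact and $\fD^{-2}=0$. Near any point, apply to our system the adjoint of its linearized principal part, with coefficients frozen at that point. The result is a determined analytic second order system that is elliptic along $(q,h)$. So $q$ is analytic, and hence so is $\varphi^{-1}Q\varphi=Q_0+q$.

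(2) Take $Q_0=Q$ and $N=\ker\square$. The spaces $\delta^*\Gamma(\fD^1)$, $\delta\Gamma(\fD^{-1})$ and $N$ are orthogonal, so \eqref{eq:coulomb} gives $\delta^*q=0$. Thus every nearby structure is isomorphic to some $Q+q$ with $q$ small and
\begin{equation}\label{eq:kuranishi}
\delta^*q=0,\qquad \delta q+\tfrac12[q,q]=0 .
\end{equation}
We finish as in \cite{kuranishi}. Let $G$ be the Green operator of $\square$. The map $q\mapsto q+\frac12\delta^*G[q,q]$ is biholomorphic near $0$ in $C^{1,\alpha}$, and it sends solutions of \eqref{eq:kuranishi} to harmonic sections. So the small solutions form an analytic subset of a finite dimensional complex manifold. They are smooth by elliptic regularity.
\end{proof}

In particular, $A$ is rigid when $H^1(\Gamma(\fD),\delta)=0$.

\section{Examples}

\begin{ep}[Stacks are needed]
Let $M$ be simply connected, and let $\omega$ be a closed complex 2-form. Let $A=T_\C M\oplus\C$ be the central extension defined by $\omega$. Then $A_\R=TM\oplus\C$ is transitive, so a single point is a full map. For $\cG(A_\R)$, the groupoid $\cH$ is the complex stacky group $[\C/\pi_2(M)]$, where $\pi_2(M)$ acts through the periods of $\omega$.

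For $M=S^2\times S^2$ with periods $1,i$, this is an elliptic curve, and $\cP=S^3\times S^3$. For $M=S^2\times S^2\times S^2$ with periods $1,i,\sqrt2$, the group of periods is not discrete. Then no Lie groupoid integrates $A_\R$ \cite{am,cf}, but Theorem \ref{thm:lie3} still applies.
\end{ep}

\begin{ep}[Uniqueness of the local model]
Let $\cG\rra X$ be a holomorphic W-groupoid with algebroid $E$, and take $j=\mathrm{id}$. Then $F=T^{0,1}\cG\oplus(\ker d\bs)^{1,0}$. The map $d\bt$ on the first summand and the holomorphic Maurer--Cartan form on the second give an invariant morphism $F\to E^\sharp$. By Lemma \ref{lemma:linear}, the complex algebroid of $\cG$ is $E^\sharp$.

Apply this to the groupoid $\cH$ in the proof of Theorem \ref{thm:lie3}. Over $X_i$, the map $\tau$ induces a morphism $\Lie(\cH)^\sharp\to j^!A=E_i^\sharp$. It is bijective on real parts and it is the identity on $T^{0,1}X_i$. Hence $\Lie(\cH)|_{X_i}\cong E_i$ as holomorphic Lie algebroids.

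Now let $E_1,E_2$ be two local models at $x_0$, and include both slices, through $x_0$, in the atlas. They have the same dimension, and $1_{x_0}$ is an arrow of $\cH$ between them. A local holomorphic bisection through this arrow identifies the germs of $E_1$ and $E_2$. So for $n=1$ the germ $E$ in Theorem \ref{thm:local} is unique up to isomorphism. This is the analogue for all elliptic algebroids of the result of \cite{bg-local}.
\end{ep}

\begin{ep}[Generalized complex structures]\label{ep:gc}
A generalized complex structure is a complex Dirac structure $L\subset(TM\oplus T^*M)\otimes\C$ with $L\cap\overline L=0$. It is elliptic, and $L_\R$ is the cotangent algebroid of its real Poisson structure \cite{gualtieri}. Theorem \ref{thm:lie3} makes the quotient of $\cG(T^*M)$ holomorphic, without the integrability assumption of \cite{bg}.

We also recover Bailey's theorem \cite{bailey}. It says that near a point $x_0$ of complex type, $L$ is equivalent, by a diffeomorphism and a real $B$-field, to the structure $L_\sigma=T^{0,1}\oplus\mathrm{graph}(\sigma)$ of a holomorphic Poisson tensor $\sigma$. Locally we may assume that the twisting 3-form is zero.

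Theorem \ref{thm:local} gives a complex structure near $x_0$ and a subalgebroid of $L$ that lifts $T^{0,1}$. This subalgebroid is isotropic, so it equals $e^\gamma T^{0,1}$ for a complex 2-form $\gamma$. It is involutive, so $d\gamma$ has type $(3,0)+(2,1)$. By the Dolbeault lemma and the holomorphic Poincar\'e lemma, we can add a $(2,0)$-form to $\gamma$ and make it closed. Then $e^{-\gamma}L$ is a Dirac structure that contains $T^{0,1}$ and equals $T^{0,1}\oplus T^{*1,0}$ at $x_0$. So near $x_0$ it is some $L_\sigma$.

It remains to remove $\Imag\gamma$. Write $\Imag\gamma=d\chi$ with $\chi(x_0)=0$. For $0\le\lambda\le1$, the structures $L^\lambda=e^{i\lambda d\chi}L_\sigma$ are generalized complex near $x_0$. This family is generated by the Courant bracket with $i\chi$. There is a unique real section $w_\lambda$ with $w_\lambda-i\chi\in L^\lambda$, and it vanishes at $x_0$. Sections of $L^\lambda$ preserve $L^\lambda$, so $w_\lambda$ generates the same family. Its flow exists near $x_0$ up to time $1$ and consists of diffeomorphisms and real closed $B$-fields.
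\end{ep}

\begin{ep}[Ellipticity is needed]\label{ep:nirenberg}
Nirenberg \cite{nirenberg-lect} constructed a nowhere vanishing smooth complex vector field on $\R^2$ all of whose first integrals near the origin are constant. Let $A$ be the line bundle that it spans. Then $A$ is not, near the origin, the pull-back of any $E^\sharp$ along a smooth transverse map. If it were, the anchor of $E$ would be injective at the image of the origin. So $E$ would be a holomorphic foliation of codimension one there. A first integral of $E$ with nonzero differential would pull back to a nonconstant first integral of $A$.
\end{ep}

\begin{remark}[on Weinstein's construction]\label{rk:weinstein}
Let $A$ be real analytic, and let $\hat A$ be its holomorphic continuation to a complexification $\hat M$. Then $A$ is the pull-back of $\hat A^\sharp$ to $M$. The normal bundle of $M$ in $\hat M$ is $iTM$. So $A$ is elliptic exactly when $M$ is transverse to the real algebroid underlying $\hat A$.

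In that case, by the splitting theorem of \cite{blm}, this real algebroid is the pull-back of $A_\R$ on a suitable tubular neighbourhood of $M$. Shrink $\hat M$ to this neighbourhood. The pull-back of $\cG(A_\R)$ to $\hat M$ then has 2-connected source fibres. The proof of Theorem \ref{thm:lie3}, with $X=\hat M$, makes it a holomorphic W-groupoid integrating $\hat A$. The inclusion of $\cG(A_\R)$ into it is a Morita equivalence, and it is holomorphic by Theorem \ref{thm:lie2}. So for such complexifications the stack proposed in \cite{weinstein}, formed with the universal W-groupoid, is the holomorphic quotient constructed here.
\end{remark}

\end{document}
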